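\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HUT}{\mathcal{H}^{\mathrm{UT}}}
\newcommand{\LUT}{\mathcal{L}^{\mathrm{UT}}}
\newcommand{\KPZ}{\mathfrak{h}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

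\title[UNIVERSALITY OF THE KPZ UPPER-TAIL FIELD]{Universality of the KPZ Upper-Tail Field and of Its Brownian Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhang conjectured that their upper-tail field describes the neighborhood of a conditioned high point in every model of the KPZ class. R.~Zhang recently represented this field through the KPZ fixed point started from \(B_{\mathrm{ts}}(2x)-2|x|\). We prove the conjecture, together with the representation, for every directed last-passage or polymer model with i.i.d.\ weights that scales to the directed landscape and satisfies a tail condition on the weights. We assume neither integrability nor a rate of convergence. For a fixed weight law, the result holds in the whole moderate deviation regime if and only if the right tail of the law has an exponential moment, and we also find the exact range for stretched exponential tails. The results are unconditional for exponential and geometric last-passage percolation, TASEP and the log-gamma polymer. The main tool is a Harnack inequality for upper-tail probabilities.
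\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The directed landscape $\cL(y,s;x,t)$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV22} and the KPZ fixed point of Matetski, Quastel and Remenik \cite{MQR21} are the conjectured scaling limits of planar models in the Kardar--Parisi--Zhang class. The first is the limit of passage times. The second is the limit of height functions, and it is obtained from an initial profile $h_0$ as $\sup_y\{h_0(y)+\cL(y,0;x,t)\}$. Convergence to $\cL$ is known for several solvable models, including exponential and geometric last-passage percolation \cite{DV21} and the log-gamma polymer \cite{XZ25}. Such convergence concerns typical fluctuations, and gives no direct information about conditioning on an event of vanishing probability.

For the limiting objects themselves, conditioning on a high value is well studied. Liu and Wang \cite{LW24} described the KPZ fixed point before the high point, Nissim and Zhang \cite{NZ22} after it, and Liu, Liu and Ying \cite{LLY26} studied its edge behavior. Ganguly and Hegde \cite{GH22} found the tent shape of the conditioned profile, and Ganguly, Hegde and Zhang \cite{GHZ25} proved coalescence estimates and a Brownian bridge limit for the geodesic. Large deviations of $\cL$ were obtained in \cite{DDV24}. On the lattice, exponential last-passage percolation under a one-point large deviation was studied in \cite{BCT25,BT26,DS26}.

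Liu and Zhang \cite{LZ25} examined the immediate neighborhood of the high point. For $\cH(x,t)=\cL(0,0;x,t)$ they proved that, given $\cH(0,1)\ge L$,
\begin{equation}\label{eq:LZ}
 \sqrt L\,[\cH(L^{-1}x,1+L^{-3/2}t)-L]\Longrightarrow\HUT(x,t),\qquad L\to\infty,
\end{equation}
in finite-dimensional distributions. The limit is the KPZ upper-tail field. R.~Zhang \cite[Theorems~1.1 and~1.3]{Zha26} then showed that $\HUT-\HUT(0,0)$ is, at positive times, the KPZ fixed point started from
\[
 h_\vee(x)=B_{\mathrm{ts}}(2x)-2|x|,
\]
where $B_{\mathrm{ts}}$ is a two-sided standard Brownian motion, and that negative times are described by an exponential tilt of this evolution. Both papers concern the KPZ fixed point itself. Liu and Zhang expected the same local limit for all models in the KPZ class \cite[Section~1.2]{LZ25}. They proposed TASEP as a first case, and noted that most other models lack the multipoint formulas on which their proof rests. To our knowledge the conjecture has not been verified for any lattice model.

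In this paper we extend the theorems of \cite{Zha26} from the directed landscape to the i.i.d.\ lattice models in its domain of attraction, at zero and positive temperature. Ordinary weak convergence to $\cL$ turns out to determine the conditioned field, however small the probability of the conditioning event may be.

\subsection{Main results}

We describe the models in the units of the limiting window. For each $n$, let $\Gamma_n\subset\R^2$ be a space-time lattice whose rows lie at the times $\tau_n\Z$ and have spacing $a_n$, and put $\rho_n=(a_n\tau_n)^{-1}$. Let $\mathcal E_n\subset\Gamma_n$ be a finite set of steps with time coordinate $\tau_n$. We assume that $a_n$ and $\max_{e\in\mathcal E_n}|e|$ tend to zero. The step $e$ from the vertex $v$ has a real weight $\omega(v,e)$. The vectors $(\omega(v,e))_{e\in\mathcal E_n}$, $v\in\Gamma_n$, are i.i.d., and $\omega_n^*$ denotes the largest coordinate of one of them. For an inverse temperature $\beta_n\in(0,\infty]$ write $\bigoplus_kc_k=\beta_n^{-1}\log\sum_ke^{\beta_nc_k}$, which means $\max_kc_k$ when $\beta_n=\infty$. The passage value is
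\[
 d_n(p;q)=\bigoplus_{\pi:p\to q}\omega(\pi),
\]
where $\omega(\pi)$ is the total weight of the steps of the path $\pi$. This covers vertex weights, edge weights and steps of longer range.

Let $T_n\to\infty$ with $T_n\in\tau_n\Z$, let $f_n$ be a function from the row at time $-T_n$ to $[-\infty,\infty)$, and set
\[
 h_n(q)=-T_n+\bigoplus_y\{f_n(y)+d_n(y,-T_n;q)\},\qquad A_n=\{h_n(0,0)\ge0\}.
\]
Functions on the lattice are extended to the plane by rounding down, first in time and then in space. From now on, $\Longrightarrow$ for fields means weak convergence with respect to uniform convergence on compact sets. Our hypotheses are as follows.
\begin{enumerate}[label=(H\arabic*)]
\item $d_n\Longrightarrow\cL$ on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$.
\item $\beta_n^{-1}\log\rho_n\to0$, and $\rho_n^2\,\E[e^{\theta(\omega_n^*\wedge T_n)};\omega_n^*>1]\to0$ for every $\theta>0$.
\item For some $\eps_n\to0$, we have $f_n(y)\le\eps_n(T_n+|y|)$ for all $y$, and $f_n(y)\ge-\eps_nT_n$ for some $|y|\le\eps_nT_n$.
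\end{enumerate}
Hypothesis (H3) allows narrow-wedge and flat data, and it allows the level of the conditioning to be changed by $o(T_n)$. By scaling, \eqref{eq:LZ} corresponds to $T_n=L^{3/2}$.

Let $\sE\sim\operatorname{Exp}(2)$, $B_{\mathrm{ts}}$ and $\cL$ be independent. For $o=(x_o,t_o)$ with $t_o<0$, or $o=(0,0)$, let $\KPZ_o$ be the KPZ fixed point started from $h_\vee(\cdot-x_o)$ at time $t_o$, and define
\[
 \KPZ_o(x,t)=\sup_{y\in\R}\{h_\vee(y-x_o)+\cL(y,t_o;x,t)\},\qquad V_o=\KPZ_o(0,0),\qquad
 \frac{d\mathbb Q_o}{d\Pp}=e^{2V_o+\frac23t_o}.
\]

\begin{theorem}[Universal representation]\label{thm:main}
Assume \textup{(H1)--(H3)}. Given $A_n$,
\[
 (h_n,d_n)\Longrightarrow(\HUT,\LUT)\qquad\text{on }\R^2\text{ and }\R^4_\uparrow,
\]
where $\HUT$ is the upper-tail field and the law of the pair does not depend on the model. For every $o$ as above, $\mathbb Q_o$ is a probability measure, and the restriction of $(\HUT,\LUT)$ to times at least $t_o$ has the law of
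\begin{equation}\label{eq:rep}
 (\sE+\KPZ_o-V_o,\ \cL)\qquad\text{under }\mathbb Q_o .
\end{equation}
Moreover, whenever $(x_n,t_n,b_n)\to(x,t,b)\in\R^3$,
\begin{equation}\label{eq:ratio}
 \frac{\Pp(h_n(x_n,t_n)\ge b_n)}{\Pp(A_n)}\longrightarrow e^{\frac23t-2b}.
\end{equation}
\end{theorem}

The case $o=(0,0)$ of \eqref{eq:rep} contains the positive-time representation of \cite{Zha26}, and the case $t_o<0$ contains its all-time representation. Neither is used in our proof.

If $T_n$ grows slowly enough, convergence of the conditioned model is just a diagonal argument. The content of Theorem~\ref{thm:main} is that $T_n$ may grow arbitrarily fast when the weights have exponential tails. Since $\Pp(A_n)=e^{-4T_n/3+o(T_n)}$, the conditioning event can then be far less likely than the exceptional events in (H1). Hypothesis (H1) cannot be dropped: the environment after time zero is independent of $A_n$, so the conclusion implies it.

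We next fix the weight law. Put i.i.d.\ copies of a random variable $w$ on $\{(k,N)\in\Z^2:k+N\text{ even}\}$, allow the steps $(\pm1,1)$, and let a path collect the weights of all its vertices but the last. Let $G(p;q)$ be the passage value at a fixed $\beta\in(0,\infty]$. We say that the model is \emph{in the KPZ class} if, for some $\mu\in\R$ and $\sigma,\varkappa>0$,
\begin{equation}\label{eq:class}
 \cL_\ell(x,s;y,t):=\frac{G(\varkappa\ell^{2/3}x,\ell s;\varkappa\ell^{2/3}y,\ell t)-\mu\ell(t-s)}{\sigma\ell^{1/3}}\Longrightarrow\cL,\qquad\ell\to\infty.
\end{equation}
For even $n$ write $\cH_n(x,t)=\cL_n(0,0;x,t)$.

\begin{theorem}[Exact range of universality]\label{thm:range}
Consider a model in the KPZ class. Let $0<\alpha\le1$ and $\gamma_\alpha=2\alpha/(9-6\alpha)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E\exp\{c\max(w,0)^\alpha\}<\infty$ for some $c>0$.
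\item For every sequence $L_n\to\infty$ with $L_n=o(n^{\gamma_\alpha})$, given $\cH_n(0,1)\ge L_n$,
\[
 \sqrt{L_n}\,[\cH_n(L_n^{-1}x,1+L_n^{-3/2}t)-L_n]\Longrightarrow\HUT(x,t).
\]
\end{enumerate}
\end{theorem}

For $\alpha=1$ the range is $1\ll L_n\ll n^{2/3}$, the entire moderate deviation regime. It cannot be enlarged, because for $L_n$ of order $n^{2/3}$ the window contains a bounded number of lattice points. By \cite{DV21,XZ25}, statement (ii) holds unconditionally in this range for exponential and geometric last-passage percolation and for the log-gamma polymer.

We also obtain the case proposed in \cite{LZ25}. Let $\mathsf h(k,s)$ be the TASEP height function with $\mathsf h(k,0)=|k|$, whose local minima increase by $2$ at rate one.

\begin{corollary}[TASEP]\label{cor:tasep}
Let $N\to\infty$ through even integers, let $\eps\to0$ with $\eps^{3/2}N\to\infty$, and put $s=2(1+\eps)N$. Given $\mathsf h(0,s)\le N$,
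\[
 \eps^{1/2}\bigl[N+\eps^{-3/2}t-\mathsf h(2\eps^{-1}x,\,s+2\eps^{-3/2}t)\bigr]\Longrightarrow\HUT(x,t).
\]
\end{corollary}

We do not prove \eqref{eq:class} for any new weight law. Models without an exact composition law, such as ASEP, are not covered.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} collects known facts and makes three reductions. Section~\ref{sec:moments} upgrades (H1) to uniform exponential moment bounds, by a stopping argument in the spirit of Hoffmann-J{\o}rgensen \cite{HJ74}. These bounds determine $\Pp(A_n)$ only up to a factor $e^{o(T_n)}$, which is too crude for conditioning.

The main step is the Harnack inequality of Section~\ref{sec:harnack}, which compares nearby upper-tail probabilities up to a constant. Appending a piece of path to a high path gives one direction. For the other we delete a block of time from the middle of the environment, so that the error in (H1) is paid once rather than once per block. Proving ratio estimates by a single surgery goes back to Kesten's work on self-avoiding walks \cite{Kes63}. The deletion is affordable because, in most blocks, the position of the high path can be predicted from the past. We prove this by a two-replica estimate, related to the localization arguments for polymers in \cite{CH02,CSY03}.

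In Section~\ref{sec:positive}, the Harnack inequality reduces the problem to a last time interval of fixed length, on which (H1) applies. There we use the Brownian Gibbs property and coalescence, following ideas of \cite{GHZ25,SV21}. Section~\ref{sec:alltime} obtains negative times by conditioning at an earlier point. This computation is a form of the time-change formula for tail processes \cite{BS09}. Theorem~\ref{thm:range} and Corollary~\ref{cor:tasep} are proved in Section~\ref{sec:range}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The directed landscape and the Airy line ensemble}

The landscape is continuous, satisfies the metric composition law, has independent increments in time, and is invariant under translations and $1{:}2{:}3$ scaling \cite{DOV22}. Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble, so that $\widetilde\cA_k(u)=\cA_k(u)+u^2$ is stationary. Both $\cL(0,0;\cdot,1)$ and $\cL(\cdot,0;0,1)$ have the law of $\cA_1$. We use the following further facts.

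\begin{itemize}[leftmargin=2em]
\item \emph{One-point laws.} We have $\cL(x,s;y,t)\overset d=(t-s)^{1/3}\chi-(x-y)^2/(t-s)$, where $\chi$ has the GUE Tracy--Widom law. As $u\to\infty$,
\begin{equation}\label{eq:tails}
 \Pp(\chi\ge u)=e^{-(\frac43+o(1))u^{3/2}},\qquad \Pp(\cA_2(0)\ge u)\le e^{-(\frac83+o(1))u^{3/2}}.
\end{equation}
The second bound holds because the second factorial moment of a determinantal count is at most its squared mean. The first implies $\log\E e^{\lambda\chi}\sim\lambda^3/12$ as $\lambda\to\infty$.

\item \emph{Parabolic bound} \cite[Corollary~10.7]{DOV22}. For a finite random $C$ and all $u=(x,s;y,t)$,
\begin{equation}\label{eq:parabolic}
 \Bigl|\cL(u)+\frac{(x-y)^2}{t-s}\Bigr|\le C(t-s)^{1/3}\log^{4/3}\Bigl(\frac{2(\|u\|+2)}{t-s}\Bigr)\log^{2/3}(\|u\|+2).
\end{equation}

\item \emph{Quadrangle inequality} \cite{DOV22}. For $x\le x'$, the function $y\mapsto\cL(x',s;y,t)-\cL(x,s;y,t)$ is nondecreasing.

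\item \emph{Gibbs property} \cite{CH14}. Given the lower curves and $\cA_1$ outside an open interval, $\cA_1$ on this interval is a rate-$2$ Brownian bridge conditioned to stay above $\cA_2$.

\item \emph{Coupling} \cite[Definition~8.1 and Proposition~8.2]{DOV22}. One can arrange that $\cL(0,0;\cdot,1)=\cA_1$ and that, for $x\ge0$, the value $\cL(x,0;y,1)$ is measurable with respect to $\cA$ restricted to $(-\infty,y]$. Indeed, for $x>0$ the increments of $\cL(x,0;\cdot,1)$ on $(-\infty,y]$ are limits of differences of last-passage values across this part of $\cA$, and the ergodic theorem recovers the values from the increments. See also \cite{SV21}.

\item \emph{Oscillation bound} \cite[Corollary~1.3]{Wu24}. For every interval $J$, every $k$ and $m>0$,
\begin{equation}\label{eq:osc}
 \Pp\bigl(\sup\nolimits_J\widetilde\cA_k-\inf\nolimits_J\widetilde\cA_k>m|J|^{1/2}\bigr)\le Ce^{-cm^2}.
\end{equation}

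\item \emph{Tent estimate} \cite{GH22}, \cite[Lemma~2.20]{GHZ25}. For small $\eta>0$, large $L$ and $|u|\le L^{1/2}/4$,
\begin{equation}\label{eq:tent}
 \Pp\bigl(\bigl|\cA_1(u)-L+2L^{1/2}|u|\bigr|>\eta L\bigm|\cA_1(0)\ge L\bigr)\le Ce^{-c\eta^2L^{3/2}}.
\end{equation}
\end{itemize}

\subsection{The lattice models}

We usually omit the index $n$. Constants may depend on the sequence of models but not on $n$. Passage values over time intervals with disjoint interiors are independent. They compose under $\bigoplus$ at every intermediate row, and in particular $d(p;r)\ge d(p;q)+d(q;r)$.

\begin{lemma}[Lower bound]\label{lem:lower}
There is an absolute constant $C_0$ with the following property. For each $\eta>0$ there is $t_*$ such that, for all large $n$, all $(y,t)\in\Gamma$ with $t\ge t_*$ and $|y|\le t/2$, and all $b$ with $|b-t|\le t/2$,
\[
 \Pp(d(0,0;y,t)\ge b)\ge\exp\Bigl\{\frac23t-2b-C_0\frac{y^2+(b-t)^2}{t}-\eta t\Bigr\}.
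\]
\end{lemma}

\begin{proof}
For $|v|,|\alpha-1|\le\frac12$ we have $\frac43(\alpha+v^2)^{3/2}\le2\alpha-\frac23+C_0(v^2+(\alpha-1)^2)$. By compactness, it suffices to show that $\liminf t^{-1}\log\Pp(d(0,0;y,t)\ge b)\ge-\frac43(\alpha+v^2)^{3/2}$ along any sequence with $n,t\to\infty$, $y/t\to v$ and $b/t\to\alpha$. Fix $K$, divide the segment from $(0,0)$ to $(y,t)$ into $N=\lfloor t/K\rfloor$ equal parts, and round the division points. The displacements converge uniformly to $(vK,K)$, and $b/N\to\alpha K$. By (H1), each of the $N$ independent passage values exceeds $b/N$ with probability tending to $\Pp(\chi\ge(\alpha+v^2)K^{2/3})$. Multiply these probabilities, let $K\to\infty$ and use \eqref{eq:tails}.
\end{proof}

With (H3) this gives an absolute constant $C_1$ such that, for $0<\delta<1/10$ and large $n$,
\begin{equation}\label{eq:lower}
 \Pp(h(x,t)\ge b)\ge e^{-(\frac43+C_1\delta)T}\qquad\text{whenever }|x|,|t|,|b|\le\delta T.
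\end{equation}

We make three reductions in the proof of Theorem~\ref{thm:main}.

First, replace every weight by its minimum with $T$. The restrictions of $h$ and $d$ to compact sets depend on $O(T^2\rho^2)$ vertices. By (H2), one of their weights is changed with probability $O(T^2e^{-3T})=o(\Pp(A_n))$. We may therefore assume that
\begin{equation}\label{eq:jumps}
 \rho\,\E[e^{\theta\omega^*};\omega^*>1]\to0\qquad\text{for every }\theta>0,
\end{equation}
and this replaces the second part of (H2).

Second, we may assume $\beta<\infty$. Indeed, for fixed $n$, passage values decrease to their zero-temperature limits as $\beta\uparrow\infty$, uniformly on bounded time intervals. The events $A_n$ decrease to their limit as well, so an infinite $\beta_n$ can be replaced by a sufficiently large finite one.

Third, we may assume $\Z^2\subset\Gamma$. This is achieved by a change of coordinates $(x,t)\mapsto(\lambda(x-vt),\lambda't)$ with $\lambda,\lambda'\to1$ and $v\to0$, which affects neither the hypotheses nor the conclusion.

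The resulting assumptions are preserved when a constant is added to $h$, and when the origin is moved to a lattice point at bounded distance. We will refer to these operations as \emph{recentering}.

Write $I_i=[i,i+1)$ and $\bar h_t(i)=\max_{x\in I_i}h(x,t)$. Each $I_i$ contains $a^{-1}$ points of each row, $\beta\to\infty$, and $\beta^{-1}\log a^{-1}\to0$. Hence for fixed $\theta>0$, large $n$ and any function $g$ on a row,
\begin{equation}\label{eq:coarse}
 \exp\Bigl\{\theta\bigoplus_xg(x)\Bigr\}\le2\sum_{i\in\Z}\exp\Bigl\{\theta\max_{I_i}g\Bigr\}.
\end{equation}
By (H1) there is also $c_0>0$ such that, for large $n$,
\begin{equation}\label{eq:connector}
 \Pp(d(y,0;y',1)\ge0)\ge c_0\qquad\text{whenever }|y-y'|\le1 .
\end{equation}

\section{Exponential moments}\label{sec:moments}

All suprema in this section run over lattice points. For integers $K\ge1$ and $t\ge0$, put
\begin{align*}
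 \Xi_K^\theta&=\sup\{d(x,s;y,s')+\theta|x-y|:x\in I_0,\ 0\le s\le s'\le K\},\\
 D_t(j)&=\sup\{d(x,s;y,s'):x\in I_0,\ y\in I_j,\ s\in[0,1],\ s'\in[t,t+1],\ s\le s'\},\\
 M_{ij}&=\sup\{d(x,0;y,K):x\in I_i,\ y\in I_j\}.
\end{align*}

\begin{proposition}[Uniform integrability]\label{prop:UI}
For each $\theta\ge1$ there is $C$ such that, for all large $n$, we have $\E\exp\{\theta\,\Xi_K^\theta\}\le C^K$ for every $K\ge1$.
\end{proposition}

\begin{proposition}[Growth rate]\label{prop:growth}
Let $\Lambda(\theta,\kappa)=\theta^3/12+\kappa^2/(4\theta)$. For $\theta,\eps>0$ and $\kappa\ge0$ there is $C$ such that, for all large $n$,
\[
 \sum_{j\in\Z}e^{\kappa|j|}\,\E e^{\theta D_t(j)}\le Ce^{(\Lambda(\theta,\kappa)+\eps)t}\qquad\text{for every }t\ge0.
\]
\end{proposition}

Combining Proposition~\ref{prop:growth}, for $\theta=2$ and small $\kappa>0$, with (H3) and \eqref{eq:coarse} gives the following bound. For each $\eps>0$ there is $C$ such that, for large $n$ and all integers $j$ and $t\ge-T$,
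\begin{equation}\label{eq:hmoment}
 \E e^{2\bar h_t(j)}\le C\exp\bigl\{-2T+(\tfrac23+\eps)(T+t)+2\eps_n(T+|j|)\bigr\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:UI}]
For $\lambda>0$ and $0<\delta<1$, let $r_n(\lambda,\delta)$ be the probability that $[-1,6]\times[-\delta,4\delta]$ contains lattice points $p=(x,s)$ and $q=(y,t)$ such that either $d(p;q)\ge1$, or $|x-y|\ge1$ and $d(p;q)\ge-\lambda$. We first show that
\begin{equation}\label{eq:thin}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}r_n(\lambda,\delta)=0.
\end{equation}
With $p^-=(x,-2\delta)$ and $q^+=(y,5\delta)$ we have $d(p;q)\le d(p^-;q^+)-d(p^-;p)-d(q;q^+)$. By (H1), the right side converges in law, uniformly in $p$ and $q$, to the same expression in $\cL$. By \eqref{eq:parabolic}, that expression equals $-(x-y)^2/(7\delta)+o(1)$ uniformly as $\delta\downarrow0$. This proves \eqref{eq:thin}.

We now cut paths into pieces. Call $q=(y,t)$ a \emph{fast stop} for $p=(x,s)$ if $d(p;q)\ge1$ or $|x-y|\ge1$. Call it a \emph{stop} if it is a fast stop or $t-s\ge\delta$. Let $\widehat d(p;q)\le d(p;q)$ be the passage value over paths on which no vertex before $q$ is a stop for $p$. Given a path starting at $p_0$, let $p_j$ be its first vertex after $p_{j-1}$ that is a stop for $p_{j-1}$, or its endpoint if there is none. The $j$th piece is \emph{fast} if $p_j$ is a fast stop for $p_{j-1}$, and \emph{slow} otherwise.

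For large $n$, each piece moves at most $2$ in space and $2\delta$ in time. A slow piece has $\widehat d<1$, and there are at most $K/\delta+1$ slow pieces. Given $p_{j-1}$ there are at most $C\rho$ choices of $p_j$, and $\beta^{-1}\log(2C\rho)\le1$. Summing over the cut points gives
\begin{equation}\label{eq:pieces}
 \Xi_K^\theta\le\max\Bigl\{\sum_{\text{fast }j}\widehat d(p_{j-1};p_j)+(2\theta+2)(k+l)\Bigr\},
\end{equation}
where the maximum is over the possible sequences of cut points, and $k$ and $l$ count fast and slow pieces.

For a cell $Q=I_i\times[j\delta,(j+1)\delta)$, let $Y_Q$ be the maximum of $\widehat d(p;q)$ over $p\in Q$ and fast stops $q$ for $p$. The vertex preceding $q$ is not a stop, so $Y_Q$ is at most $2$ plus the largest weight at $C\rho$ vertices near $Q$. A lattice translation moves all these pieces into the box in \eqref{eq:thin}. Hence
\[
 \E e^{\theta Y_Q}\le e^{-\theta\lambda}+e^{3\theta}r_n(\lambda,\delta)+C\rho\,e^{2\theta}\,\E[e^{\theta\omega^*};\omega^*>1].
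\]
By \eqref{eq:thin} and \eqref{eq:jumps}, choosing $\lambda$ large, then $\delta$ small, then $n$ large makes
\[
 \zeta=\sup_Q\sum_{m\in\Z}e^{\theta(m+1)}\Pp(Y_Q\ge m)
\]
as small as we wish.

Fix cells $Q_1,\ldots,Q_k$ and integers $m_1,\ldots,m_k$. The probability that there are fast pieces, one after another in time, with the $i$th starting in $Q_i$ and having $\widehat d\ge m_i$, is at most $\prod_i\Pp(Y_{Q_i}\ge m_i)$. Indeed, the earliest time by which the first $i-1$ pieces can be completed is a stopping time, and the $i$th piece must be found in the independent environment after it.

There are at most $(K/\delta+1)30^{k+l}$ sequences of starting cells and types for $k+l$ pieces. So \eqref{eq:pieces} gives
\[
 \E e^{\theta\Xi_K^\theta}\le1+(K/\delta+1)\sum_{l\le K/\delta+1}\ \sum_{k\ge0}C_\theta^{k+l}\zeta^k,\qquad C_\theta=30e^{\theta(2\theta+2)}.
\]
Taking $\zeta\le1/(2C_\theta)$ completes the proof.
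\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $z_n(K)=\sum_je^{\kappa|j|}\E e^{\theta M_{0j}}$. By (H1) and Proposition~\ref{prop:UI} with a larger parameter, $z_n(K)$ converges to the corresponding quantity $z_\infty(K)$ for $\cL$. In the landscape,
\[
 \cL(0,-1;j,K+1)\ge\min_{x\in[0,1]}\cL(0,-1;x,0)+M_{0j}+\min_{y\in[j,j+1]}\cL(y,K;j,K+1).
\]
The three terms are independent, and the laws of the outer two do not depend on $j$ or $K$. Thus $\E e^{\theta M_{0j}}\le Ce^{-\theta j^2/(K+2)}\E e^{\theta(K+2)^{1/3}\chi}$, and $z_\infty(K)\le e^{\Lambda(\theta,\kappa)K+o(K)}$.

Fix $K$ such that $2z_n(K)\le e^{(\Lambda(\theta,\kappa)+\eps)K}$ for large $n$. For $t\ge1$, cut at the times $1,1+K,\ldots,1+NK$, where $N=\lfloor(t-1)/K\rfloor$. Apply \eqref{eq:coarse} at each cut, and bound the first and last parts by Proposition~\ref{prop:UI}. By independence the sum is at most $C(2z_n(K))^N$. The case $t=0$ follows from Proposition~\ref{prop:UI}.
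\end{proof}

\section{The Harnack inequality}\label{sec:harnack}

\begin{proposition}[Harnack inequality]\label{prop:harnack}
For each $\eps>0$ there is $C$ such that, for all large $n$, all integers $j$ and $t\ge-T$, and all $b\in\R$,
\[
 \Pp(\bar h_t(j)\ge b)\le C\exp\bigl\{\tfrac23t-2b+\eps(|j|+|t|+|b|)\bigr\}\,\Pp(A_n).
\]
\end{proposition}

For $z=(x,t,b)\in\Z^2\times\R$, write $|z|$ for the maximum norm and set
\[
 u(z)=\Pp(h(x,t)\ge b),\qquad U(z)=e^{2b-\frac23t}u(z),\qquad\mathbf e=(0,1,1).
\]
The proposition will follow by iterating the next lemma.

\begin{lemma}[Deletion of a block]\label{lem:delete}
For each $0<\eta\le10^{-3}$ there are an integer $K$ and $\delta>0$ such that, for all large $n$, every $z$ with $|z|\le\delta T$ admits $z'\in\Z^2\times\R$ with
\[
 |z'-z+K\mathbf e|\le2\eta K\qquad\text{and}\qquad U(z)\le e^{7\eta K}U(z').
\]
\end{lemma}

\subsection{Estimates for one block}

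Fix $\eta$ and put $\gamma=\eta^2/5$. In this section, $o(K)$ denotes a quantity whose ratio to $K$ tends to zero when first $n\to\infty$ and then $K\to\infty$. Call a pair $(i,j)$ \emph{regular} if $|i-j|\le\eta K$ and $|M_{ij}-K|\le\eta K$. Set
\[
 W_{ij}=e^{M_{ij}+|i-j|/K},\qquad X_i=\sum_jW_{ij},\qquad\check X_i=\sum_{j:\,(i,j)\text{ not regular}}W_{ij}.
\]

\begin{lemma}[One block]\label{lem:block}
We have $\|X_i\|_2\le e^{K/3+o(K)}$ and $\|\check X_i\|_2\le e^{K/3-\gamma K+o(K)}$. Uniformly over $|i-i'|>2K^2$, we have $\E[X_iX_{i'}]\le e^{K/6+o(K)}$.
\end{lemma}

\begin{proof}
Take $i=0$. Since $M_{0j}\le D_K(j)$, Proposition~\ref{prop:growth} gives
\[
 \|e^{M_{0j}}\|_2\le C\exp\bigl\{(\tfrac13+\tfrac{\kappa^2}{16}+\eps)K-\tfrac\kappa2|j|\bigr\}.
\]
Summing over $j$ with $\kappa$ and $\eps$ small proves the first bound. With $\kappa=4\eta$, the terms $|j|>\eta K$ contribute at most $e^{K/3-\eta^2K+o(K)}$. For the remaining $j$,
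\[
 \E[e^{2M_{0j}};\pm(M_{0j}-K)>\eta K]\le e^{\mp\eta K-\eta^2K}\,\E e^{(2\pm\eta)M_{0j}}\le e^{(\frac23-\frac{\eta^2}2+\frac{\eta^3}{12})K+o(K)}.
\]
This proves the second bound.

Define $X_i^{\rm in}$ like $X_i$, using only paths that stay within distance $K^2$ of $i$, and define $X_i^{\rm out}$ using the other paths. Since $\beta\ge1$, we have $X_i\le X_i^{\rm in}+X_i^{\rm out}$. Cut a path of the second kind at its first vertex $(x',s')$ with $|x'-i|>K^2$. There are $O(\rho K)$ such vertices, all lying in two unit columns. If the path runs from $x$ to $y$, then $4|x-x'|+4|x'-y|\ge2(K^2-1)+2|x-y|$. Hence, for large $n$,
\[
 X_i^{\rm out}\le Ce^{-2K^2}e^{\Xi+\Xi'},
\]
where $\Xi$ is a translate of $\Xi_K^4$ and $\Xi'$ is the maximum of two such translates. Proposition~\ref{prop:UI} gives $\|X_i^{\rm out}\|_2\le C^Ke^{-2K^2}$. For $|i-i'|>2K^2$, the variables $X_i^{\rm in}$ and $X_{i'}^{\rm in}$ are independent, so
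\[
 \E[X_iX_{i'}]\le(\E X_0)^2+2\|X_0\|_2\|X_0^{\rm out}\|_2 .
\]
Finally, $\E X_0\le e^{K/12+o(K)}$ by Proposition~\ref{prop:growth} with $\theta=1$ and small $\kappa$.
\end{proof}

\subsection{Deletion of a block}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Let $z=(x,t,b)$ with $|z|\le\delta T$. Put $N=\lfloor(T+t)/K\rfloor$ and $t_k=t-(N-k)K$, so that $0\le T+t_0<K$ and $t_N=t$. A superscript $k$ refers to the block $[t_k,t_{k+1}]$, and $\cF_k$ is generated by the steps completed by time $t_k$.

\emph{Step 1: a two-replica bound.} Define
\[
 Z_0(i)=e^{\bar h_{t_0}(i)-|i-x|/K},\qquad Z_{k+1}(j)=\sum_iZ_k(i)W^k_{ij},\qquad Z_k=\sum_iZ_k(i).
\]
Thus $Z_N$ is the sum over chains $\mathbf i=(i_0,\ldots,i_N)$ of $W(\mathbf i)=Z_0(i_0)\prod_kW^k_{i_ki_{k+1}}$. Call $i$ \emph{heavy} at stage $k$ if
\[
 \sum_{|i'-i|\le2K^2}Z_k(i')>e^{-\gamma K}Z_k .
\]
The set of heavy sites is $\cF_k$-measurable and has at most $(4K^2+1)e^{\gamma K}$ elements. The $k$th step of a chain is \emph{good} if $i_k$ is heavy at stage $k$ and $(i_k,i_{k+1})$ is regular in block $k$. A chain is \emph{bad} if at least $N/2$ of its steps are not good. Let $Z^{\rm bad}$ be the total weight of the bad chains.

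Define $Z_k^*(i)$ and $Z_k^*$ like $Z_k(i)$ and $Z_k$, with an extra factor $e^{\gamma K}$ for each step that is not good. Then $Z^*_{k+1}\le\sum_iZ_k^*(i)X_i^*$, where $X_i^*=X_i^k+e^{\gamma K}\check X_i^k$ for heavy $i$ and $X_i^*=e^{\gamma K}X_i^k$ otherwise. Also $Z_{k+1}=\sum_{i'}Z_k(i')X^k_{i'}$. For heavy $i$, Lemma~\ref{lem:block} and the Cauchy--Schwarz inequality give $\E[X_i^*Z_{k+1}\mid\cF_k]\le e^{2K/3+o(K)}Z_k$. For other $i$, separating $|i'-i|\le2K^2$ from $|i'-i|>2K^2$ gives
\[
 \E[X_i^*Z_{k+1}\mid\cF_k]\le e^{\gamma K}\bigl(e^{-\gamma K}e^{2K/3+o(K)}+e^{K/6+o(K)}\bigr)Z_k\le e^{2K/3+o(K)}Z_k.
\]
Hence $\E[Z_{k+1}^*Z_{k+1}\mid\cF_k]\le e^{2K/3+o(K)}Z_k^*Z_k$.

For fixed $K$, \eqref{eq:hmoment} and Minkowski's inequality give $\E Z_0^2\le e^{-2T+o(T)}$. Moreover $(Z^{\rm bad})^2\le e^{-\gamma KN/2}Z_N^*Z_N$, and $|KN-T|\le2\delta T$ for large $n$. By Markov's inequality,
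\[
 \Pp\bigl(2^NZ^{\rm bad}\ge e^{b-1}\bigr)\le\exp\Bigl\{\Bigl(-\frac43-\frac\gamma2+\frac{o(K)}K+C\delta\Bigr)T\Bigr\}
\]
with an absolute constant $C$. Choose $K$ large and $\delta$ small. By \eqref{eq:lower}, the event
\[
 \Omega=\{h(x,t)\ge b,\ 2^NZ^{\rm bad}<e^{b-1}\}
\]
then has probability at least $u(z)/2$ for large $n$.

\emph{Step 2: finding a good block.} Work on $\Omega$. Sample a path $\pi$ from the row $t_0$ to $(x,t)$ with probability
\[
 \exp\{\beta(h(\pi(t_0),t_0)+\omega(\pi)-h(x,t))\},
\]
and let $i_k=\lfloor\pi(t_k)\rfloor$. We have $a^{-1/\beta}\le2$ and $|i_0-x|\le\sum_k|i_{k+1}-i_k|$. So a given chain $\mathbf i$ has probability at most $(2^NW(\mathbf i)e^{-b})^\beta$, and the sampled chain is bad with probability at most $e^{-\beta}\le1/2$. Its expected number of good steps is therefore at least $N/4$. It follows that, for at least $N/8$ values of $k$, the $k$th step is good with probability at least $1/8$.

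Fix such a $k$, and put $g_k(j)=\max_{y\in I_j}d(y,t_{k+1};x,t)$. The probability that $(i_k,i_{k+1})=(i,j)$ is at most
\[
 a^{-2}\exp\{\beta(\bar h_{t_k}(i)+M_{ij}^k+g_k(j)-b)\}.
\]
The number of regular pairs with $i$ heavy is bounded in terms of $K$. For large $n$, one of them must therefore satisfy $\bar h_{t_k}(i)+M^k_{ij}+g_k(j)\ge b-1$. With $b'=b-1-(1+\eta)K$, both of the following events then occur:
\begin{align*}
 \cG_k'&=\{\bar h_{t_k}(i)+g_k(j)\ge b'\text{ for some }i,j\text{ with }|i-j|\le\eta K\},\\
 \cG_k''&=\{M^k_{ij}\ge(1-\eta)K\text{ for some }j\text{ and some }i\text{ heavy at stage }k\}.
\end{align*}
Taking expectations and averaging over $k$, we find a deterministic $k$ with $\Pp(\cG_k'\cap\cG_k'')\ge u(z)/16$.

\emph{Step 3: surgery.} The event $\cG_k'$ and the heavy sites are determined by the environment outside block $k$. For large $K$, a union bound and Lemma~\ref{lem:block} give
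\[
 \Pp(\cG_k''\mid\cG_k')\le(4K^2+1)e^{\gamma K}e^{-2(1-\eta)K}\|X_0\|_2^2\le e^{-\frac43K+3\eta K}.
\]
To bound $\Pp(\cG_k')$, fix $l=j-i$. Build a new environment from the old one before $t_k$, a fresh one on $[t_k,t_k+1]$, and the old one after $t_{k+1}$ translated by $(-l,1-K)$. It has the original law. Suppose that $\bar h_{t_k}(i)+g_k(i+l)\ge b'$ for some $i$. After the translation, the two maximizing points both lie in $I_i$. By \eqref{eq:connector}, the fresh part joins them with nonnegative passage value with probability at least $c_0$. The new height at $(x-l,t-K+1)$ is then at least $b'$. Hence
\[
 \Pp(\cG_k')\le c_0^{-1}\sum_{|l|\le\eta K}u(x-l,\,t-K+1,\,b').
\]
Let $z'$ be the argument of the largest term. For large $K$ we obtain $u(z)\le e^{-4K/3+4\eta K}u(z')$, and so $U(z)\le e^{6\eta K+8/3}U(z')\le e^{7\eta K}U(z')$.
\end{proof}

\subsection{Proof of the Harnack inequality}

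\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
By \eqref{eq:connector}, $c_0\Pp(\bar h_t(j)\ge b)\le u(j,t+1,b)$. It is thus enough to prove $U(z)\le Ce^{\eps|z|}U(0)$. Fix a small $\eta$, and take $K,\delta$ from Lemma~\ref{lem:delete} and $t_*$ from Lemma~\ref{lem:lower}.

Suppose first that $|z|\le\delta\sqrt\eta\,T/4$. Let $s$ be the smallest multiple of $K$ with $\sqrt\eta\,s\ge|z|+t_*$. For large $n$ we have $|z|+2s\le\delta T$, so Lemma~\ref{lem:delete} can be applied $s/K$ times. This yields $z'=(x',-t',-b')$ with
\[
 U(z)\le e^{7\eta s}U(z'),\qquad|x'|,\ |t'-s|,\ |b'-s|\le3\sqrt\eta\,s\le s/10.
\]
Appending a path from $(x',-t')$ to the origin and using Lemma~\ref{lem:lower}, we get
\[
 U(0)\ge u(z')\,\Pp(d(x',-t';0,0)\ge b')\ge e^{-C_2\eta s}U(z')
\]
with an absolute constant $C_2$. Hence $U(z)\le C\exp\{(7+C_2)\sqrt\eta\,|z|\}U(0)$. This suffices if $\eta$ is small in terms of $\eps$.

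Now suppose that $|z|>\delta\sqrt\eta\,T/4$. For any $\eps'>0$ and large $n$, \eqref{eq:hmoment} and Markov's inequality give $U(z)\le Ce^{-4T/3+\eps'(T+|z|)}$, while \eqref{eq:lower} gives $U(0)\ge e^{-4T/3-\eps'T}$. Take $\eps'$ small compared with $\eps\delta\sqrt\eta$.
\end{proof}

\section{Positive-time representation}\label{sec:positive}

\begin{proposition}[Positive times]\label{prop:positive}
Given $A_n$, we have $h(\cdot,0)\Longrightarrow\sE+h_\vee$. Jointly with this, $(h,d)\Longrightarrow(\sE+\KPZ_{(0,0)},\cL)$ on the set of positive times.
\end{proposition}

The proof has two parts. The first is a statement about the landscape, which must be uniform over a class of initial profiles. The second shows that the conditioned lattice model passes through this class.

\subsection{The landscape started from a narrow profile}

\begin{lemma}[Narrow profiles]\label{lem:landscape}
Consider a sequence of triples $(S,\xi,\phi)$ with $S\to\infty$ and $1\le\xi=o(S)$, where $\phi$ is a real function on a finite subset of $[-\xi,\xi]$ and $|\max\phi+S|\le\xi$. Let $g(y)=\max_x\{\phi(x)+\cL(x,-S;y,0)\}$. Given $g(0)\ge0$, we have $g\Longrightarrow\sE+h_\vee$.
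\end{lemma}

\begin{proof}
Write $\cS(x,y)=\cL(x,-S;y,0)$, $H=S/10$ and $A=\{g(0)\ge0\}$. Use the coupling of Section~\ref{sec:prelim}, with $P_k(y)=S^{1/3}\cA_k(S^{-2/3}(y+\xi))$ and $P_1=\cS(-\xi,\cdot)$. By \eqref{eq:tails}, $\Pp(A)\ge e^{-4S/3-o(S)}$. Call an event \emph{negligible} if its probability is $o(\Pp(A))$. Below, $o(S)$ denotes deterministic sequences. We claim that the following hold on $A$ outside a negligible event.
\begin{enumerate}[label=(\alph*)]
\item For $y\in\{0,\pm H\}$, the oscillation of $\cS(\cdot,y)$ on $[-\xi,\xi]$ is $o(S)$.
\item $P_1(\pm H)=0.8S+o(S)$.
\item $\max_{[-H,H]}P_2\le0.7S$.
\item $\Delta:=\cS(-\xi,-H)+\cS(\xi,H)-\cS(-\xi,H)-\cS(\xi,-H)=0$.
\end{enumerate}

For (a), by \eqref{eq:osc} the oscillation exceeds $\eta S$ with probability at most $Ce^{-c\eta^2S^2/\xi}$. This is negligible for each fixed $\eta$, and hence for some $\eta\to0$.

On $A$, (a) implies $P_1(0)\ge S-o(S)$, an event of probability $e^{-4S/3+o(S)}$. By \eqref{eq:tent} and the stationarity of $\widetilde\cA_1$, given this event the inequality $|P_1(\pm H)-0.8S|>\eta S$ has probability at most $Ce^{-c\eta^2S}$. This proves (b).

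For (c), apply \eqref{eq:tails} at level $0.69S$ at the integers in $[-H-1,H+1]$, and use \eqref{eq:osc} between them. The result is negligible because $2(0.69)^{3/2}>1$.

For (d), we use the inequality
\begin{equation}\label{eq:BK}
 \Pp\bigl(\Delta>0,\ \cS(-\xi,-H)>0.7S,\ \cS(\xi,H)>0.7S\bigr)\le\Pp(S^{1/3}\chi\ge0.7S)^2 .
\end{equation}
To prove it, approximate $\cL$ by geometric last-passage percolation \cite{DV21}. If geodesics for the two displayed passage values share a vertex, exchanging their ends shows that the lattice version of $\Delta$ is at most zero. Otherwise the two increasing events occur disjointly, and the BK inequality \cite{BK85} applies. The event in \eqref{eq:BK} is open, so the bound passes to the limit. Its right side is negligible. Now (d) follows from (a), (b) and the fact that $\Delta\ge0$.

Let $\cF$ be generated by $P_1$ outside $(-H,H)$ and by the curves $P_k$, $k\ge2$. By the coupling, $\Theta=g(-H)-P_1(-H)$ is $\cF$-measurable. The quadrangle inequality gives
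\[
 \Theta+P_1\le g\le\Theta+P_1+\Delta\qquad\text{on }[-H,H],
\]
and (a) gives $\Theta=-S+o(S)$. Let $\cG\in\cF$ be the event that this estimate for $\Theta$ holds together with (b) and (c). Then $A'=\cG\cap\{\Theta+P_1(0)\ge0\}$ is contained in $A$. Outside a negligible event, $A'$ coincides with $A$, and $g=\Theta+P_1$ on $[-H,H]$ whenever $A$ occurs.

Given $\cF$ and $A'$, the curve $P_1$ on $[-H,H]$ is a rate-$2$ Brownian bridge conditioned to be at least $-\Theta$ at the origin and to stay above $P_2$. Impose only the first condition. The value at the origin is then a Gaussian with mean $0.8S+o(S)$ and variance $H$, conditioned to exceed $S+o(S)$. Its overshoot converges to an exponential variable of rate $0.2S/H=2$. Given this value, the two halves are independent bridges of length $H$ with outward slopes $-2+o(1)$, so their increments converge locally to $h_\vee$. They stay above $0.7S$ with probability tending to one, so the second condition has no effect in the limit. These estimates are uniform on $\cG$, which proves the lemma.
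\end{proof}

\subsection{Localization}

Let $\nu=\Pp/\Pp(A_n)$, and fix an integer $S\ge0$. Let $h^{\le R}$ and $h^{>R}$ be the evolutions, from time $-S$, of the restrictions of $h(\cdot,-S)$ to $\bigcup_{|i|\le R}I_i$ and to its complement. Thus $h=h^{\le R}\oplus h^{>R}$. Put $m_R=\max_{|i|\le R}\bar h_{-S}(i)$.

\begin{lemma}[Localization]\label{lem:local}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For fixed $S$, $M$ and compact $\cK\subset\R\times(-S,\infty)$, $\lim_{R\to\infty}\limsup_n\nu(\max_\cK h^{>R}\ge-M)=0$.
\item For fixed $S\ge1$ and $R$, $\lim_{M\to\infty}\limsup_n\nu(h^{\le R}(0,0)\ge-1,\ m_R<-M)=0$.
\item Fix $M>0$ and $0<\delta<1/10$. Let $\cK=[-M,M]\times\{0\}$, $R=\delta S$ and
\[
 \mathcal B=\{\max\nolimits_\cK h^{>R}\ge-M\}\cup\{\max\nolimits_\cK h^{\le R}\ge-M,\ |m_R+S|>\delta S\}.
\]
Then $\lim_{S\to\infty}\limsup_n\nu(\mathcal B)=0$.
\end{enumerate}
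\end{lemma}

\begin{proof}
Let $Y_i=\max\{d(x,-S;q):x\in I_i,\ q\in\cK\}$ and $Y=\max_{|i|\le R}Y_i$. These variables are independent of $h(\cdot,-S)$. For fixed $S$, $R$ and $\eps\in(0,1)$, and large $n$,
\[
 \max_\cK h^{>R}\le1+\max_{|i|>R}\{\bar h_{-S}(i)+Y_i+\eps|i|\},\qquad\max_\cK h^{\le R}\le1+m_R+Y.
\]
Condition on $Y_i$ and apply Proposition~\ref{prop:harnack} with $b=-M-1-\eps|i|-Y_i$. This gives
\begin{equation}\label{eq:far}
 \nu\bigl(\max_\cK h^{>R}\ge-M\bigr)\le C_{\eps,M}\,e^{-\frac23S+\eps S}\sum_{|i|>R}e^{4\eps|i|}\,\E\bigl[e^{(2+\eps)Y_i}+e^{(2-\eps)Y_i}\bigr].
\end{equation}
Part (a) follows from \eqref{eq:far} and Proposition~\ref{prop:UI}.

For (b), take $\cK=\{(0,0)\}$. The event forces $m_R\ge-2-Y$ and $Y>M-2$. By Proposition~\ref{prop:harnack} its measure is at most $C_{S,R}\,\E[e^{3Y};Y>M-2]$ for $M\ge2$, and Proposition~\ref{prop:UI} applies again.

For (c), use Proposition~\ref{prop:growth} with $\kappa=4\delta$ in \eqref{eq:far}. Since $\Lambda(2\pm\eps,4\delta)=\frac23+2\delta^2+O(\eps)$, the first event in $\mathcal B$ has measure at most $Ce^{(-2\delta^2+O(\eps))S}$. On the second event, the integer $c=\lceil-m_R\rceil$ satisfies $m_R\ge-c$, $Y\ge c-M-2$ and $|c-S|\ge\delta S-1$. Take $\theta=2+\delta\operatorname{sgn}(c-S)$. Propositions~\ref{prop:harnack} and~\ref{prop:growth} give
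\begin{align*}
 \nu(m_R\ge-c)\,\Pp(Y\ge c-M-2)&\le CS\,e^{-\frac23S+2c+\eps(2S+|c|)}\,e^{-\theta c+(\theta^3/12+\eps)S}\\
 &\le CS\exp\bigl\{-\delta|c-S|+(\tfrac{\delta^2}2+\tfrac{\delta^3}{12})S+\eps(3S+|c|)\bigr\}.
\end{align*}
The sum over $c$ is at most $CSe^{(-\delta^2/3+O(\eps))S}$. Choose $\eps$ small compared with $\delta^2$.
\end{proof}

\subsection{Proof of the positive-time representation}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
By Lemma~\ref{lem:local}(c) and (H1), we can let $S,M\to\infty$ and $\delta\to0$ with $n$ so slowly that the following hold.
\begin{itemize}[leftmargin=2em]
\item $\nu(\mathcal B)\to0$ and $\beta^{-1}\log(4S/a)\le1/S$.
\item The environment after time $-S$ is coupled with a landscape, independently of the earlier environment, so that with probability at least $1-e^{-3S}$,
\[
 |d(x,-S;y,0)-\cL(x,-S;y,0)|\le1/S\qquad\text{for }|x|\le S,\ |y|\le M.
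\]
\end{itemize}
Let $R=\delta S$, let $\phi$ be the restriction of $h(\cdot,-S)$ to those lattice points of $\bigcup_{|i|\le R}I_i$ at which it is finite, and let $\cG=\{|m_R+S|\le\delta S\}$. On $\cG$ define $g$ as in Lemma~\ref{lem:landscape}, and off $\cG$ set $g=-\infty$.

Proposition~\ref{prop:harnack} gives $\nu(\cG)\le e^{2S}$ for large $n$. By independence, the part of $\cG$ on which the coupling fails has $\nu$-measure at most $e^{-S}$. Hence, outside an event of $\nu$-measure $o(1)$,
\begin{equation}\label{eq:close}
 \bigl|h(y,0)\vee(-M)-g(y)\vee(-M)\bigr|\le3/S\qquad\text{for }|y|\le M.
\end{equation}
In particular $A^-\subset A_n\subset A^+$ up to $\nu$-measure $o(1)$, where $A^\pm=\{g(0)\ge\mp3/S\}$.

Lemma~\ref{lem:landscape} holds along every sequence, so it is uniform in $\phi$. Apply it to $\phi+3/S$, with $\xi=\delta S+2$, conditionally on the environment before $-S$. It shows that $g\Longrightarrow\sE+h_\vee$ given $A^+$, and in particular that $\Pp(A^-\mid A^+)\to1$. Therefore $\nu(A_n\triangle A^+)\to0$, and \eqref{eq:close} proves the first assertion.

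For the second, take $S=0$ in the definitions of $h^{\le R}$ and $h^{>R}$. The environment after time zero is independent of $A_n$ and $h(\cdot,0)$. So for a fixed integer $R$, given $A_n$, the field $h^{\le R}$ converges, jointly with $d$ and $h(\cdot,0)$, to
\[
 \sE+\max_{-R\le y\le R+1}\{h_\vee(y)+\cL(y,0;x,t)\}.
\]
By \eqref{eq:parabolic}, on a compact set of positive times this equals $\sE+\KPZ_{(0,0)}$ for large $R$. Lemma~\ref{lem:local}(a) shows that $h^{>R}$ can be discarded as $R\to\infty$.
\end{proof}

\section{All-time representation}\label{sec:alltime}

Fix $o=(x_o,t_o)$ with $t_o<0$, and lattice points $o_n\to o$. For $M\ge0$ let $B_M=\{h(o_n)\ge-M\}$.

\begin{lemma}[Tightness at an earlier point]\label{lem:earlier}
We have $\lim_{M\to\infty}\limsup_n\Pp(B_M^c\mid A_n)=0$.
\end{lemma}

\begin{proof}
Fix an integer $S>-t_o$ and $\eps>0$. On $A_n$, one of $h^{\le R}(0,0)$ and $h^{>R}(0,0)$ is at least $-1$. By Lemma~\ref{lem:local}(a),(b), there are $R$ and $M'$ such that $\Pp(m_R<-M'\mid A_n)\le\eps$ for large $n$. By Proposition~\ref{prop:harnack}, $\nu(m_R\ge-M')$ is bounded in $n$. Finally,
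\[
 h(o_n)\ge m_R+\min_{|x|\le R+1}d(x,-S;o_n),
\]
and the last term is tight and independent of $m_R$. Hence $\limsup_n\nu(\{m_R\ge-M'\}\cap B_M^c)\to0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recenter at $o_n$ and apply Proposition~\ref{prop:positive} to $h+M$. Given $B_M$,
\[
 (h,d)\Longrightarrow(\sE-M+\KPZ_o,\cL)\qquad\text{on times greater than }t_o,
\]
and $\Pp(B_0)/\Pp(B_M)\to e^{-2M}$. In the limit, $A_n$ becomes the event $\{\sE+V_o\ge M\}$. It has positive probability, and its boundary is null because $\sE$ is independent of $V_o$. For bounded measurable $F$, the change of variable $c\mapsto c-M+V_o$ in the integral over the value $c$ of $\sE$ gives
\begin{equation}\label{eq:change}
 \E\bigl[F(\sE-M+\KPZ_o,\cL);\sE+V_o\ge M\bigr]
 =e^{-2M}\,\E\bigl[e^{2V_o}F(\sE+\KPZ_o-V_o,\cL);V_o\le M+\sE\bigr].
\end{equation}

Taking $F=1$ shows that
\[
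 \frac{\Pp(A_n\cap B_M)}{\Pp(B_0)}\longrightarrow\E[e^{2V_o};V_o\le M+\sE].
\]
By Lemma~\ref{lem:earlier}, the ratio $\Pp(A_n)/\Pp(B_0)$ is therefore bounded. Letting $M\to\infty$, we conclude that $\E e^{2V_o}<\infty$ and that
\begin{equation}\label{eq:psi}
 \frac{\Pp(h(o_n)\ge0)}{\Pp(A_n)}\longrightarrow e^{\psi(o)},\qquad\psi(o)=-\log\E e^{2V_o}.
\end{equation}
Likewise, by \eqref{eq:change} and Lemma~\ref{lem:earlier}, the law of $(h,d)$ given $A_n$ converges, on times greater than $t_o$, to the law of $(\sE+\KPZ_o-V_o,\cL)$ under the measure $e^{2V_o+\psi(o)}\,d\Pp$.

We next compute $\psi$. The limit \eqref{eq:psi} also holds after recentering, so $\psi(o+o')=\psi(o)+\psi(o')$ on the open lower half-plane. Being measurable, $\psi$ is the restriction of a linear function on $\R^2$. Let $q\in\R^2$ and $q_n\to q$. Comparing both $q_n$ and the origin with an earlier point gives $\Pp(h(q_n)\ge0)/\Pp(A_n)\to e^{\psi(q)}$. Proposition~\ref{prop:harnack} now yields, for every $\eps>0$,
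\[
 \psi(x,t)\le\tfrac23t+\eps(|x|+|t|)+C_\eps\qquad\text{on }\Z^2.
\]
Hence $\psi(x,t)=\frac23t$, and the limiting measure is $\mathbb Q_o$. The exponential law in Proposition~\ref{prop:positive}, applied after recentering, supplies the factor $e^{-2b}$ in \eqref{eq:ratio}.

Since $t_o$ is arbitrary, $(h,d)$ converges on the whole space to a continuous limit that does not depend on the model. The representation \eqref{eq:rep} extends to time $t_o$ by continuity, using \eqref{eq:parabolic}. The case $o=(0,0)$ is Proposition~\ref{prop:positive}.

It remains to identify the first component of the limit. Let $L_n\to\infty$ and $T_n=L_n^{3/2}$. By scaling, the field in \eqref{eq:LZ} has the law of $\cL(0,-T_n;x,t)-T_n$. For each $n$, the law of this field given that it is nonnegative at the origin is the limit, as $\ell\to\infty$, of the corresponding law for exponential last-passage percolation scaled as in \eqref{eq:class}. Choose $\ell_n\to\infty$, with $\ell_nT_n$ an even integer, so fast that the distance between these two laws tends to zero. The resulting lattice models satisfy (H1) by \cite{DV21}. They satisfy (H2) because $\rho_n=O(\ell_n^{5/3})$ and $\Pp(\omega_n^*>u)\le e^{-c\ell_n^{1/3}u}$ for $u\ge1$. So the conditioned field in \eqref{eq:LZ} converges to our limit, which is therefore $\HUT$.
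\end{proof}

\section{Moderate deviations for a fixed weight law}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (i). Put $\ell=nL_n^{-3/2}$, which tends to infinity, and $T=L_n^{3/2}$. Rescale the lattice as in \eqref{eq:class}, with the origin moved to $(0,n)$. This gives a model with weights $(w-\mu)/(\sigma\ell^{1/3})$, inverse temperature $\beta\sigma\ell^{1/3}$ and $\rho$ of order $\ell^{5/3}$. For narrow-wedge data, $h_n$ is the field in (ii), up to a rounding error $o(1)$. Hypotheses (H1), (H3) and the first part of (H2) are immediate.

For $u\ge1$ and large $n$, (i) gives $\Pp(\omega^*>u)\le Ce^{-c\ell^{\alpha/3}u^\alpha}$. Moreover $u\wedge T\le T^{1-\alpha}u^\alpha$, and the condition $L_n=o(n^{\gamma_\alpha})$ says exactly that $T^{1-\alpha}=o(\ell^{\alpha/3})$. Hence the expectation in (H2) is at most $Ce^{-c'\ell^{\alpha/3}}$. Theorem~\ref{thm:main} now gives (ii).

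Conversely, assume (ii), and let $p_n(L)=\Pp(\cH_n(0,1)\ge L)$. Since $\HUT(0,0)\sim\operatorname{Exp}(2)$, there are $L_0$ and $\delta>0$ such that, for all large $n$,
\[
 p_n(L+L^{-1/2})\le e^{-1}p_n(L)\qquad\text{for }L_0\le L\le\delta n^{\gamma_\alpha}.
\]
Otherwise we could extract a sequence contradicting (ii). Iterating from $\frac12\delta n^{\gamma_\alpha}$ to $\delta n^{\gamma_\alpha}$ gives $p_n(\delta n^{\gamma_\alpha})\le C\exp\{-cn^{3\gamma_\alpha/2}\}$.

On the other hand, $G(0,0;0,n)$ is at least the weight at the origin plus the independent variable $G(1,1;0,n)$. By \eqref{eq:class}, the latter exceeds $\mu n$ with probability bounded away from zero. Therefore
\[
 \Pp\bigl(w\ge\sigma\delta n^{\gamma_\alpha+1/3}\bigr)\le C\exp\{-cn^{3\gamma_\alpha/2}\}
\]
for all large even $n$. Since $\frac32\gamma_\alpha=\alpha(\gamma_\alpha+\frac13)$, this implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tasep}]
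Take $w\sim\operatorname{Exp}(1)$ and $\beta=\infty$, so that \eqref{eq:class} holds with $\mu=\sigma=\varkappa=2$. Let $G^+(k,m)$ be the last-passage time from the origin to $(k,m)$ with the final weight included. In the corner growth coupling, $\mathsf h(k,s')\le m$ if and only if $G^+(k,m)>s'$, for $m\ge|k|$ with $k+m$ even. Also
\begin{equation}\label{eq:sandwich}
 G(0,0;k,m)\le G^+(k,m)\le G(0,0;k,m+2).
\end{equation}
Apply Theorem~\ref{thm:main} with $\ell=\eps^{-3/2}$, $T=N/\ell$ and the origin moved to $(0,N)$. Then $A_n=\{G(0,0;0,N)\ge s\}$. By \eqref{eq:sandwich} and \eqref{eq:ratio}, this event differs from $\{\mathsf h(0,s)\le N\}$ by an event of probability $o(\Pp(A_n))$. By \eqref{eq:sandwich} again, given $\mathsf h(0,s)\le N$,
\[
 h^+(x,t):=\frac{G^+(2\ell^{2/3}x,N+\ell t)-s-2\ell t}{2\ell^{1/3}}\Longrightarrow\HUT(x,t).
\]
Up to rounding errors $o(1)$, the rescaled TASEP height at $(x,t)$ is at least $c$ exactly when $h^+(x,t-\ell^{-2/3}c)>c$. The corollary follows from the continuity of $\HUT$.
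\end{proof}

\end{document}
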